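\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Inverse Iteration with an Arbitrary Measure]{Inverse Iteration for the Monge-Amp\`ere Eigenvalue Problem with an Arbitrary Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of the inverse iteration of Abedin and Kitagawa for the problem
$$\begin{cases}
\det D^2u = \lambda (-u)^n \nu & \quad \text{in } \Om,\\
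u = 0 & \quad \text{on } \partial \Om,
\end{cases}$$
where $\Om \subset \R^n$ is bounded and convex, and $\nu$ is any locally finite Borel measure whose Rayleigh quotient has a positive infimum $\lambda$. From every nonzero initial function, the iterates converge uniformly to a nonzero eigenfunction if the infimum is attained, and to zero if it is not. In the second case, all cluster points of the normalized iterates still solve the equation, but they need not be unique or vanish on the boundary. In the first case, the optimal ratio of convergence in $L^{n+1}(\nu)$ is $\max\{\theta, (\lambda/\lambda_\infty)^{1/n}\}$. Here $\theta$ is a spectral radius of the linearized iteration and $\lambda_\infty$ is the Rayleigh infimum localized at $\partial\Om$. This ratio is less than one if and only if $\lambda<\lambda_\infty$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

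Let $\Om \subset \R^n$ be a bounded, convex domain, and let $\nu$ be a nonzero, locally finite Borel measure on $\Om$. We are concerned with numbers $\Lambda>0$ and nonzero convex functions $u \in C(\Omb)$ satisfying
\begin{equation}\label{evp}
\begin{cases}
Mu = \Lambda (-u)^n \nu & \quad \text{in } \Om,\\
u = 0 & \quad \text{on } \partial \Om,
\end{cases}
\end{equation}
where $Mu$ is the Monge-Amp\`ere measure of $u$. For Lebesgue measure, this problem was solved by Lions \cite{Lions} and Tso \cite{Tso} on smooth, uniformly convex domains, and by Le \cite{Le18} on all bounded, convex domains.

Write $I(u) := \int_\Om |u| \, dMu$, and let $\E$ be the class of nonzero convex functions $u\in C(\Omb)$ with $u=0$ on $\partial\Om$ and $I(u)<\infty$. The Rayleigh quotient and its infimum are
\begin{equation}\label{rayleigh}
R(u) := \frac{I(u)}{\int_\Om |u|^{n+1}\,d\nu}, \qquad \lambda=\lambda(\nu) := \inf_{u\in\E} R(u).
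\end{equation}
Abedin and Kitagawa \cite{AK} proposed to solve \eqref{evp} by the iteration
\begin{equation}\label{iteration}
\begin{cases}
Mu_{k+1} = R(u_k)\,|u_k|^n \nu & \quad \text{in } \Om,\\
u_{k+1} = 0 & \quad \text{on } \partial \Om.
\end{cases}
\end{equation}
We set $\hat u_k := u_k/\|u_k\|_\infty$, where $\|\cdot\|_\infty$ is the supremum norm on $\Om$.

\begin{Theorem}[Abedin--Kitagawa '20]\label{thm:AK}
Let $\nu$ be Lebesgue measure. Suppose $u_0\in C(\Omb)$ is convex, $u_0\le0$ on $\partial\Om$, $R(u_0)<\infty$ and $Mu_0\ge\nu$. Then $u_k$ converges uniformly to a nonzero eigenfunction, $\hat u_k$ converges uniformly to the eigenfunction of unit height, and $R(u_k)\to\lambda$.
\end{Theorem}

Le \cite{Le20} extended this to all convex $u_0$ with $0<R(u_0)<\infty$. The known extensions to other measures depend on the size of $\nu$ near $\partial\Om$. With the convention $\lambda(0)=\infty$, let
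$$\lambda_\infty := \sup_{K\subset\Om \text{ compact}} \lambda(\nu|_{\Om\setminus K}), \qquad \kappa := (\lambda/\lambda_\infty)^{1/n}.$$
The definition of $\lambda_\infty$ is modeled on Persson's formula for the bottom of the essential spectrum \cite{Persson}. If $\lambda>0$, then $\kappa\in[0,1]$. The equality $\lambda_\infty=\infty$ is the vanishing mass condition of \cite{Le26}, and it holds for every finite measure. In this language, the result of Lu and Zeriahi \cite{LZ} for the real operator reads as follows; see also \cite[Theorem 1.1(iv)]{Le26}.

\begin{Theorem}[Lu--Zeriahi '25]\label{thm:LZ}
Assume $\lambda_\infty=\infty$. Then \eqref{evp} has a solution in $\E$, unique up to positive multiples, and $\Lambda=\lambda$. For every $u_0\in\E$, the sequence $u_k$ converges to such a solution.
\end{Theorem}

Without this compactness assumption, the following was proved in \cite[Theorem 1.2]{Le26}.

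\begin{Theorem}[Le '26]\label{thm:Le}
If \eqref{evp} has a solution, then $\lambda\ge\Lambda>0$. If $\lambda>0$ and $u_0\in\E$, then the iteration \eqref{iteration} is well defined and $R(u_k)\to\lambda$.
\end{Theorem}

Le also gives measures with $\lambda>0$ for which \eqref{evp} has no solution in $\E$. Theorem \ref{thm:Le} does not say what happens to the functions $u_k$, and none of these theorems gives a rate in terms of $k$. We address both questions assuming only $\lambda>0$, which is necessary by Theorem \ref{thm:Le}.

We allow any nonzero $u_0\in L^{n+1}(\nu)$. If $R(u_0)$ is not defined as a positive number, any positive number may replace it in the first step. This choice only multiplies the sequence by a constant.

\begin{Theorem}\label{thm:main}
Suppose $\Om\subset\R^n$ is a bounded, convex domain and $\nu$ is a nonzero, locally finite Borel measure with $\lambda>0$. Let $u_0\in L^{n+1}(\nu)$ be nonzero. Then $u_k\in\E$ for $k\ge1$, the quotients $R(u_k)$ decrease to $\lambda$, and the following hold.
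\begin{itemize}
\item[(i)] Suppose the infimum in \eqref{rayleigh} is attained, as it is whenever $\lambda<\lambda_\infty$. Then $u_k$ converges, uniformly and in $L^{n+1}(\nu)$, to a solution $u_\infty\in\E$ of \eqref{evp} with $\Lambda=\lambda$. The sequence $\hat u_k$ converges uniformly to the unique such solution of unit height, and $R(u_k)-\lambda=o(1/k)$.
\item[(ii)] Suppose the infimum is not attained. Then $u_k\to0$ uniformly. Every subsequence of $\{\hat u_k\}$ has a further subsequence converging locally uniformly to a convex function $u<0$ with $\|u\|_\infty=1$ and $Mu=\lambda(-u)^n\nu$ in $\Om$.
\item[(iii)] Part (ii) cannot be improved to convergence. For each $n\ge2$ there are a measure $\nu$ on the unit ball with $\lambda>0$, and a function $u_0\in\E$, such that $\{\hat u_k\}$ has two distinct cluster points, neither of which vanishes on the boundary.
\end{itemize}
\end{Theorem}

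To state the rate of convergence, suppose the infimum is attained, and let $w:=-u_\infty/\|u_\infty\|_{L^{n+1}(\nu)}$. For $f\in L^{n+1}(\nu)$, let $-Tf$ be the convex solution of $Mu=\lambda f_+^n\nu$ with zero boundary values. Then $Tw=w$. We will show that
\begin{equation}\label{defL}
L\varphi:=\lim_{t\to0^+}\frac{T(w+t\varphi)-w}{t}
\end{equation}
defines a bounded linear operator on $L^{n+1}(\nu)$ preserving the hyperplane $Y:=\{\varphi:\int_\Om w^n\varphi\,d\nu=0\}$. Let $\theta$ be the spectral radius of $L$ on $Y$, with $\theta=0$ if $Y=\{0\}$. This number plays the role of the ratio of the first two eigenvalues of the linearized Monge-Amp\`ere operator.

\begin{Theorem}\label{thm:rate}
In the situation of Theorem \ref{thm:main}(i), put $\tau:=\max\{\theta,\kappa\}$. Then $\tau\le1$, and $\tau<1$ if and only if $\lambda<\lambda_\infty$. Moreover, the following hold.
\begin{itemize}
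\item[(i)] For every $u_0$,
$$\limsup_{k\to\infty}\|u_k-u_\infty\|_{L^{n+1}(\nu)}^{1/k}\le\tau,$$
and equality holds for some $u_0\in\E$. The same upper bound holds for $\|u_k-u_\infty\|_\infty$, and $\limsup_k (R(u_k)-\lambda)^{1/k}\le\tau^2$.
\item[(ii)] If $\theta>\kappa$, then $\theta^{-k}(u_k-u_\infty)$ converges in $L^{n+1}(\nu)$ to an element of $\ker(L-\theta)$, and
$$\|u_k-u_\infty\|_\infty=O(\theta^k),\qquad R(u_k)-\lambda=O(\theta^{2k}).$$
The limit is nonzero for some $u_0\in\E$. Whenever it is nonzero, $R(u_k)-\lambda\ge c\,\theta^{2k}$ for some $c>0$.
\item[(iii)] If $\kappa>0$, then for every sequence of positive numbers $b_k\to0$ there is $u_0\in\E$ such that $\|u_k-u_\infty\|_{L^{n+1}(\nu)}$ is not $O(b_k\kappa^k)$. In particular, the convergence can be arbitrarily slow when $\lambda=\lambda_\infty$.
\item[(iv)] We have $\theta>0$ unless $\nu$ is a point mass. Thus (ii) applies to every other measure covered by Theorem \ref{thm:LZ}.
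\end{itemize}
\end{Theorem}

Here is the plan of the proofs. Up to scalar factors, the iterates are $f_k=T^k|u_0|$. The map $T$ is order-preserving and sublinear, and it has norm one on $L^{n+1}(\nu)$. These properties force convergence as soon as $T$ has a nonzero fixed point. When it has none, we rely on the pointwise inequality
$$f_k^2\le\frac{k}{k-1}\,f_{k-1}f_{k+1},$$
which holds for every measure and yields $f_{k+1}/f_k\to1$. For the rate, the difficulty is that $w$ may be nowhere strictly convex, so the linearized equation is not available. We instead deduce from sublinearity and the extremality of $w$ that $L$ is linear, and that the remainder is quadratically small on average. The failure of $T$ to be compact is measured by $\kappa$.

Several ingredients have predecessors. The monotonicity relations in Lemma \ref{lem:mono} come from \cite{AK, LZ, Le20}. Uniqueness in $\E$ is due to Lu and Zeriahi, and our proof of Lemma \ref{lem:fixed}(ii) is an operator version of their envelope argument. Lemma \ref{lem:fixed}(iii) extends the reverse Aleksandrov estimate of \cite{Le20}. Akian, Gaubert and Nussbaum \cite{AGN} obtain geometric convergence from the semidifferential at an eigenvector interior to a cone; our cone has empty interior in general. Parts (ii) and (iii) of Theorem \ref{thm:main} are nonlinear counterparts of ratio limit theorems for Markov chains \cite{KO} and of their failure \cite{Kozma}.

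Section \ref{sec:prelim} collects background material and constructs $T$. Sections \ref{sec:main} and \ref{sec:rate} contain the proofs of Theorem \ref{thm:main}(i)--(ii) and Theorem \ref{thm:rate}. In Section \ref{sec:examples} we prove Theorem \ref{thm:main}(iii) and show that the cases $0<\kappa<1$ and $\kappa=1$ of Theorem \ref{thm:rate} both occur.

\section{Background on the Monge-Amp\`ere Equation}\label{sec:prelim}

From now on $\lambda>0$, $p:=n+1$ and $X:=L^p(\nu)$. The norm of $X$ is $\|\cdot\|$ and its nonnegative cone is $X_+$. Integrals are over $\Om$ and, unless indicated otherwise, with respect to $\nu$.

We use the following standard facts \cite{Figalli, Gutierrez, Hartenstine}. Monge-Amp\`ere measures converge weakly when the functions converge locally uniformly. Every finite Borel measure on $\Om$ equals $Mu$ for a unique convex $u\in C(\Omb)$ vanishing on $\partial\Om$, and this function satisfies the Aleksandrov estimate $|u(x)|^n\le C(n,\Om)\dist(x,\partial\Om)Mu(\Om)$.

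\begin{Lemma}[{Comparison Principle; \cite[Theorem 2.10]{Figalli}}]
Let $u,v\in C(\Omb)$ be convex and let $U\subset\Om$ be open. If $Mu\le Mv$ in $U$ and $u\ge v$ on $\partial U$, then $u\ge v$ in $U$.
\end{Lemma}

We also need two properties of the mixed Monge-Amp\`ere measure $M[v_1,\dots,v_n]$, the polarization of $M$.

\begin{Theorem}[{Mixed Measures; \cite[Theorems 1.8 and 1.9]{Le26}}]\label{thm:mixed}
\leavevmode
\begin{itemize}
\item[(i)] Let $u,v$ be convex, with $Mu\ge f^n\nu$ and $Mv\ge g^n\nu$, where $0\le f,g\in L^n_{loc}(\nu)$. Then $M(u+v)\ge(f+g)^n\nu$.
\item[(ii)] For $v_0,\dots,v_n\in\E$, the multilinear expression $\int|v_0|\,dM[v_1,\dots,v_n]$ is symmetric in $v_0,\dots,v_n$ and is at most $\prod_i I(v_i)^{1/p}$.
\end{itemize}
\end{Theorem}

Part (i) is the real form of an inequality of Dinew \cite{Dinew}. Part (ii) shows that $I^{1/p}$ is subadditive on $\E$, and it contains the Schwarz inequality \cite[Lemma 4.1]{Huang}
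\begin{equation}\label{schwarz0}
\int|u|\,dMv\le I(u)^{1/p}I(v)^{n/p}.
\end{equation}

For $y\in\Om$, let $\psi_y$ be the concave cone function with $\psi_y(y)=1$ and $\psi_y=0$ on $\partial\Om$. Then $M(-\psi_y)=m_y\delta_y$, where $m_y=I(-\psi_y)$. The Aleksandrov estimate gives $1/m_y\le C\dist(y,\partial\Om)$. Taking $v=-\psi_y$ in \eqref{schwarz0}, we get
\begin{equation}\label{holder}
|u(y)|^p\le C(n,\Om)\dist(y,\partial\Om)\,I(u)\quad\text{for all } u\in\E,\ y\in\Om.
\end{equation}
Since bounded convex functions are locally equi-Lipschitz, subsets of $\E$ of bounded energy are precompact in $C(\Omb)$.

\begin{Proposition}\label{prop:T}
For each $f\in X_+$ there is a unique $u\in\E\cup\{0\}$ with $Mu=\lambda f^n\nu$. Put $Tf:=-u$ and $E(f):=\int f^n\,Tf=I(u)/\lambda$. Then the following hold for $f,g\in X_+$.
\begin{itemize}
\item[(i)] $T$ is order-preserving, positively homogeneous and subadditive. It is additive if $n=1$. We have $|Tf-Tg|\le T|f-g|$ everywhere in $\Om$, and $Tf>0$ in $\Om$ if $f\ne0$.
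\item[(ii)] $\int f^n\,Tg\le E(f)^{n/p}E(g)^{1/p}$.
\item[(iii)] $\|Tf\|^p\le E(f)\le\|f\|^n\|Tf\|\le\|f\|^p$, and $\|Tf\|_\infty\le C\|f\|$.
\item[(iv)] If $f=|u|$ with $u\in\E$, then $\|Tf\|^n\ge\lambda\|f\|^n/R(u)$. Consequently, $\sup_{\|f\|=1}\|Tf\|=1$.
\end{itemize}
\end{Proposition}

\begin{proof}
For compact $K\subset\Om$, solve $Mu_K=\lambda f^n\one_K\nu$ with zero boundary values. Then $I(u_K)$ is finite, and
$$I(u_K)\le\lambda\|f\|^n\|u_K\|\le\lambda\|f\|^n(I(u_K)/\lambda)^{1/p}.$$
Hence $I(u_K)\le\lambda\|f\|^p$. As $K$ exhausts $\Om$, the functions $u_K$ decrease, and by \eqref{holder} they converge uniformly to some $u$. We have $Mu=\lambda f^n\nu$, and $I(u)\le\lambda\|f\|^p$ by monotone convergence.

Uniqueness and the first assertions of (i) follow from the comparison principle and Theorem \ref{thm:mixed}(i). Since $f\le g+|f-g|$, we obtain $Tf\le Tg+T|f-g|$. If $f\ne0$, then $Tf$ is concave, nonnegative and nonzero, hence positive.

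Part (ii) is \eqref{schwarz0}. Part (iii) follows from the definition of $\lambda$, H\"older's inequality and \eqref{holder}. For (iv), note that
$$\lambda\|f\|^p=\int|u|\,dM(-Tf)\le I(u)^{1/p}\big(\lambda\|f\|^n\|Tf\|\big)^{n/p},$$
and rearrange.
\end{proof}

In particular, $T$ is $1$-Lipschitz on $X_+$. Put $f_0:=|u_0|$, $f_k:=T^kf_0$ and
$$\rho_k:=\frac{R(-f_k)}{\lambda}=\frac{E(f_{k-1})}{\|f_k\|^p}\ge1\qquad(k\ge1).$$
By homogeneity, the solution of \eqref{iteration} is
\begin{equation}\label{gamma}
u_k=-\gamma_kf_k,\qquad \gamma_1=(R(u_0)/\lambda)^{1/n},\qquad\gamma_{k+1}=\rho_k^{1/n}\gamma_k.
\end{equation}

\begin{Lemma}\label{lem:mono}
For $k\ge1$,
\begin{equation}\label{chain}
\frac{\|f_k\|}{\|f_{k+1}\|}\le\frac{\|f_k\|^p}{E(f_k)}\le\rho_k^{1/n}\le\frac{\|f_{k-1}\|}{\|f_k\|}.
\end{equation}
Moreover, there is $c_n>0$ such that for all $f\in X_+$,
\begin{equation}\label{young}
c_n\|f-Tf\|^p\le c_n\int(f+Tf)^{n-1}(f-Tf)^2\le\|f\|^p-E(f)\le\|f\|^p-\|Tf\|^p.
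\end{equation}
\end{Lemma}

\begin{proof}
The outer inequalities in \eqref{chain} follow from Proposition \ref{prop:T}(iii). The middle one is a rearrangement of
$$\|f_k\|^p=\int f_k^n\,Tf_{k-1}\le E(f_k)^{n/p}E(f_{k-1})^{1/p}.$$
For $a,b\ge0$ we have $(na^p+b^p)/p-a^nb=\int_a^b(s^n-a^n)\,ds\ge c_n(a+b)^{n-1}(a-b)^2$. Take $a=f$ and $b=Tf$, integrate, and use Proposition \ref{prop:T}(iii) to get \eqref{young}.
\end{proof}

For a Borel set $S\subset\Om$, let $T_Sf:=\one_ST(\one_Sf)$. If $\nu(S)>0$, this is $(\lambda/\lambda(\nu|_S))^{1/n}$ times the operator associated with $\nu|_S$. Proposition \ref{prop:T}(iv) and \eqref{chain}, applied to that measure, give
\begin{equation}\label{TS}
\sup_{\|h\|=1}\|T_Sh\|=\Big(\frac{\lambda}{\lambda(\nu|_S)}\Big)^{1/n},\qquad\|T_S^kh\|\ge\|T_Sh\|^k\quad\text{for } h\in X_+,\ \|h\|=1.
\end{equation}

For a bounded set $B\subset X$, let $\chi(B)$ be the infimum of all $r>0$ such that finitely many balls of radius $r$ cover $B$. Thus $\chi(B)=0$ exactly when $B$ is precompact.

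\begin{Lemma}\label{lem:chi}
For every bounded set $B\subset X_+$, we have $\chi(TB)\le\kappa\,\chi(B)$.
\end{Lemma}

\begin{proof}
Let $K_j$ be compact sets whose interiors increase to $\Om$, and let $S_j:=\Om\setminus K_j$. Fix $y\in\Om$. For each $j$, the functions $T(\one_{K_j}f)$, $f\in B$, form a precompact subset of $C(\Omb)$. By the comparison principle in $S_j$, they are bounded by a fixed multiple of $\psi_y\in X$. Hence they also form a precompact subset of $X$.

Next let $\kappa_j:=\sup\{\|Th\|:h\in X_+,\ \|h\|\le1,\ h=0\text{ on }K_j\}$, and let $h_j$ be any competitor for $\kappa_j$. A uniform cluster point of $\{-Th_j\}$ has zero Monge-Amp\`ere measure and zero boundary values, so $Th_j\to0$ uniformly. For a fixed compact set $K$ and large $j$,
$$\|Th_j\|\le\|\one_KTh_j\|+\|T_{\Om\setminus K}h_j\|.$$
By \eqref{TS}, it follows that $\limsup_j\kappa_j\le\kappa$.

Finally, cover $B$ by balls of radius $r$ with centers $g_1,\dots,g_N$. For $f\in B$,
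$$\|Tf-T(\one_{K_j}f)\|\le\|T(\one_{S_j}f)\|\le\kappa_j\big(r+\max_i\|\one_{S_j}g_i\|\big).$$
The right-hand side is therefore an upper bound for $\chi(TB)$. Letting $j\to\infty$ gives $\chi(TB)\le\kappa r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start with the fixed points of $T$. A fixed point $w\in X_+$ is always identified with its concave representative $Tw$. When $\|w\|=1$, we write $\ell(\varphi):=\int w^n\varphi$, and we have
\begin{equation}\label{taylor}
1+\ell(\varphi)\le\|w+\varphi\|\le1+\ell(\varphi)+C\|\varphi\|^2\quad\text{for all }\varphi\in X.
\end{equation}
The first inequality is H\"older's. The second is obvious for $\|\varphi\|\ge1$. For $\|\varphi\|\le1$ it follows by integrating $|w+\varphi|^p\le w^p+pw^n\varphi+C(w^{n-1}\varphi^2+|\varphi|^p)$.

\begin{Lemma}\label{lem:fixed}
\leavevmode
\begin{itemize}
\item[(i)] The infimum in \eqref{rayleigh} is attained if and only if $T$ has a fixed point $w\in X_+$ with $\|w\|=1$. This is the case if $\kappa<1$.
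\item[(ii)] Given such a $w$, every $h\in X_+$ with $h\le Th$ is a multiple of $w$.
\item[(iii)] Given such a $w$, we have $\ell(Tf)\ge\ell(f)$ for all $f\in X_+$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $Tw=w$, then $-w\in\E$ solves \eqref{evp} with $\Lambda=\lambda$, so $R(-w)=\lambda$. If $R(u)=\lambda$ and $f=|u|$, then $\|Tf\|=\|f\|$ by Proposition \ref{prop:T}(iv), and $Tf=f$ by \eqref{young}.

Now suppose $\kappa<1$. Choose $B=\{h_j\}\subset X_+$ with $\|h_j\|=1$ and $\|Th_j\|\to1$. By \eqref{young}, $\|h_j-Th_j\|\to0$. Hence $\chi(B)=\chi(TB)\le\kappa\chi(B)$, so $B$ is precompact. Any cluster point of $\{h_j\}$ is a fixed point of norm one.

(ii) If $h\le Th$, then $\|Th\|=\|h\|$, so $Th=h$. In particular, either $h=0$ or $h>0$ almost everywhere. For $t>0$, let $g:=(h-tw)_+$. From $h\le tw+g$ we get $h\le tw+Tg$, and hence $g\le Tg$. So for each $t>0$, either $h/w\le t$ almost everywhere or $h/w>t$ almost everywhere. Thus $h/w$ is constant.

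(iii) For $t>0$ we have $w\le(w-tf)_++tf$, and so $w-t\,Tf\le T((w-tf)_+)$. By \eqref{taylor},
$$1-t\,\ell(Tf)\le\|w-tf\|\le1-t\,\ell(f)+Ct^2\|f\|^2.$$
Let $t\to0$.
\end{proof}

The next inequality replaces compactness when there is no fixed point. In the linear theory it corresponds to the log-convexity of the moments $(k-1)!\,f_k(x)$ of the heat flow started from $f_0$. We prove it by the comparison principle.

\begin{Proposition}\label{prop:logconvex}
For $k\ge2$, we have $f_k^2\le\frac{k}{k-1}f_{k-1}f_{k+1}$ in $\Om$.
\end{Proposition}

\begin{proof}
We use induction on $k$. Let $g:=0$ if $k=2$, and $g:=f_{k-2}$ if $k\ge3$. In both cases $g$ is continuous, and
\begin{equation}\label{indhyp}
M(-f_{k-1})\ge\lambda g^n\nu,\qquad f_k\,g\ge\frac{k-2}{k-1}f_{k-1}^2.
\end{equation}
Fix $\e>0$ and $b>\frac k{k-1}$, and consider
$$W(x,t):=2tf_k(x)-t^2\big(f_{k-1}(x)+\e\big)-bf_{k+1}(x)\quad\text{on }\Omb\times[0,\infty).$$
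It suffices to prove $W\le0$. Indeed, maximizing in $t$ then gives $f_k^2\le b(f_{k-1}+\e)f_{k+1}$, and we can let $\e\to0$ and $b\to\frac k{k-1}$.

Suppose instead that $A:=\sup W>0$. The supremum is attained at some $(x_0,t_0)$ with $t_0>0$. The set $Z:=\{x:W(x,t_0)=A\}$ is a compact subset of $\Om$. At each $x\in Z$, the number $t_0$ maximizes $W(x,\cdot)$, so $t_0=sf_k/f_{k-1}$ with $s:=f_{k-1}/(f_{k-1}+\e)\in(0,1)$. By \eqref{indhyp},
$$2t_0f_{k-1}-t_0^2g\le\Big(2s-\frac{k-2}{k-1}s^2\Big)f_k\le\frac k{k-1}f_k<bf_k\quad\text{on }Z.$$
By continuity, $2t_0f_{k-1}<bf_k+t_0^2g$ on the open set $U:=\{x:W(x,t_0)>A-\eta\}\Subset\Om$, provided $\eta>0$ is small. Theorem \ref{thm:mixed}(i) now yields
$$M(-2t_0f_k)=\lambda(2t_0f_{k-1})^n\nu\le\lambda(bf_k+t_0^2g)^n\nu\le M(-bf_{k+1}-t_0^2f_{k-1})\quad\text{in }U.$$
By the comparison principle, $W(\cdot,t_0)\le\max_{\partial U}W(\cdot,t_0)=A-\eta$ in $U$. This contradicts $x_0\in U$.
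\end{proof}

\begin{Proposition}\label{prop:ratio}
We have $\|f_k\|^{1/k}\to1$, and $f_{k+1}(x)/f_k(x)\to1$ for every $x\in\Om$.
\end{Proposition}

\begin{proof}
Fix $\sigma\in(0,1)$. By monotone convergence, the infimum of $\lambda(\nu|_K)$ over compact sets $K$ is $\lambda$. By \eqref{TS}, there are then a compact set $K$ and a bounded $h\in X_+$, vanishing off $K$, with $\|h\|=1$ and $\|T_Kh\|\ge\sigma$. Since $f_1\ge ah$ for some $a>0$,
$$\|\one_Kf_{k+1}\|\ge a\|T_K^kh\|\ge a\sigma^k.$$
The sequences $\|f_k\|$ and $\|f_k\|_\infty$ are bounded and $\sigma$ is arbitrary, so their $k$-th roots tend to $1$. By concavity,
\begin{equation}\label{concave}
f_k(x)\ge\|f_k\|_\infty\dist(x,\partial\Om)/\diam\Om.
\end{equation}
Hence $\log f_k(x)=o(k)$ for each fixed $x\in\Om$.

Let $q_k:=f_{k+1}(x)/f_k(x)$. By Proposition \ref{prop:logconvex}, $kq_k$ is nondecreasing. Given $\e\in(0,1)$, put $l:=\lfloor\e k\rfloor$. Then
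$$\frac{f_{k+l}(x)}{f_k(x)}\ge\Big(\frac{q_k}{1+\e}\Big)^l,\qquad\frac{f_k(x)}{f_{k-l}(x)}\le\Big(\frac{q_k}{1-\e}\Big)^l.$$
Both left-hand sides are $e^{o(k)}$. Therefore $1-\e\le\liminf q_k\le\limsup q_k\le1+\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
By \eqref{chain}, $\rho_k$ is nonincreasing and $\prod_{j=1}^k\rho_j^{1/n}\le\|f_0\|/\|f_k\|$. Proposition \ref{prop:ratio} thus gives $\rho_k\to1$, that is, $R(u_k)\to\lambda$.

(i) Let $w$ be as in Lemma \ref{lem:fixed}. Suppose first that $f_0\le Aw$ for some constant $A$. Then $f_k\le Aw$ for all $k$, and $\{f_k\}_{k\ge1}$ is precompact in $C(\Omb)$. It is therefore precompact in $X$. Since $\|f_k\|$ is nonincreasing, \eqref{young} shows that $\|f_k-Tf_k\|\to0$. Thus a subsequence converges to a fixed point, which has the form $cw$ by Lemma \ref{lem:fixed}(ii). As $\|f_k-cw\|$ is nonincreasing, the whole sequence converges.

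Such initial functions are dense in $X_+$, and every $T^k$ is $1$-Lipschitz. Hence, for an arbitrary $f_0$, the sequence $f_k$ is Cauchy and converges in $X$ to a multiple $cw$ of $w$. By Lemma \ref{lem:fixed}(iii),
$$c=\lim_{k\to\infty}\ell(f_k)\ge\ell(f_0)>0.$$
The convergence is also uniform, because $\|f_{k+1}-cw\|_\infty\le C\|f_k-cw\|$. By \eqref{gamma} and \eqref{chain}, $\gamma_k$ increases to a finite limit $\gamma_\infty$, with
\begin{equation}\label{gammatail}
1\le\frac{\gamma_\infty}{\gamma_k}=\prod_{j\ge k}\rho_j^{1/n}\le\frac{\|f_{k-1}\|}{c}.
\end{equation}
So $u_k\to u_\infty:=-\gamma_\infty cw$, uniformly and in $X$, and $\hat u_k\to-w/\|w\|_\infty$ uniformly. Uniqueness is Lemma \ref{lem:fixed}(ii). Finally, $\rho_k-1$ is nonincreasing and summable, so it is $o(1/k)$.

(ii) The functions $f_k/\|f_k\|_\infty$ are concave and bounded. Any subsequence therefore has a further subsequence, indexed by $k_j$, that converges locally uniformly to a concave function $g$. By \eqref{concave}, $g>0$. Let $x_j$ be a maximum point of $f_{k_j}$; we may assume $x_j\to z\in\Omb$. Concavity gives $g((1-s)x+sz)\ge s$ for $x\in\Om$ and $0<s<1$, so $\|g\|_\infty=1$.

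By Proposition \ref{prop:ratio}, the concave functions $f_{k_j+1}/\|f_{k_j}\|_\infty$ also converge to $g$ pointwise, and hence locally uniformly. Passing to the limit in $M(-f_{k_j+1})=\lambda f_{k_j}^n\nu$, after division by $\|f_{k_j}\|_\infty^n$, we obtain $M(-g)=\lambda g^n\nu$.

It remains to show that $u_k\to0$. By \eqref{gamma} and \eqref{chain}, $\gamma_{k+1}\|f_k\|$ is nonincreasing. Thus $I(u_{k+1})\le\lambda(\gamma_{k+1}\|f_k\|)^p$ is bounded, and $\{u_k\}_{k\ge1}$ is bounded in $X$ and precompact in $C(\Omb)$. Suppose $u\ne0$ is a uniform cluster point. Then $u\in X$ by Fatou's lemma, and $Mu=\lambda(-u)^n\nu$ by the previous paragraph. Hence $u\in\E$ and $R(u)=\lambda$, contrary to the hypothesis.
\end{proof}

Part (iii) is proved in Section \ref{sec:examples}.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section $w$ is the fixed point of norm one. We extend $T$ to $X$ by $Tf:=T(f_+)$. The extension is still order-preserving and sublinear, with $|Tf-Tg|\le T|f-g|$ and $\|Tf\|\le\|f\|$. By H\"older's inequality,
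$$\la\varphi,\psi\ra:=\int w^{n-1}\varphi\psi$$
is a continuous inner product on $X$.

\begin{Lemma}\label{lem:linear}
The limit \eqref{defL} exists in $X$ and defines an order-preserving linear operator with $Lw=w$, $\ell\circ L=\ell$ and $|L\varphi|\le T|\varphi|$. For each $m\ge1$, the remainder $r_m(\varphi):=T^m(w+\varphi)-w-L^m\varphi$ satisfies
\begin{equation}\label{remainder}
0\le r_m(\varphi)\le2T^m|\varphi|,\qquad\ell(r_m(\varphi))\le C\|\varphi\|^2,\qquad\limsup_{\|\varphi\|\to0}\frac{\|r_m(\varphi)\|}{\|\varphi\|}\le2\kappa^m.
\end{equation}
\end{Lemma}

\begin{proof}
Since $T$ is convex, the quotient in \eqref{defL} decreases as $t$ decreases. Its absolute value is at most $T|\varphi|$, so it converges in $X$. The limit $L$ is sublinear and order-preserving, $Lw=w$, and $T(w+\varphi)\ge w+L\varphi$. By \eqref{taylor},
\begin{equation}\label{ellT}
\ell(T^m(w+\varphi))\le\|w+\varphi\|\le1+\ell(\varphi)+C\|\varphi\|^2.
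\end{equation}
Taking $m=1$ and replacing $\varphi$ by $t\varphi$ gives $\ell(L\varphi)\le\ell(\varphi)$. Thus the function $L\varphi+L(-\varphi)$, which is nonnegative by sublinearity, has nonpositive integral against $w^n\nu$. It must vanish. A sublinear odd map is linear, so $L$ is linear and $\ell\circ L=\ell$.

By induction, $T^m(w+\varphi)\ge w+L^m\varphi$. Both $|T^m(w+\varphi)-w|$ and $|L^m\varphi|$ are at most $T^m|\varphi|$. Together with \eqref{ellT}, this proves the first two assertions in \eqref{remainder}.

For the third, let $\e>0$. By Lemma \ref{lem:chi}, there are $g_1,\dots,g_N\in X$ such that each function $T^m|\varphi|/\|\varphi\|$ lies within distance $\kappa^m+\e$ of some $g_i$. Put $g:=\max_i|g_i|$ and $y:=r_m(\varphi)/\|\varphi\|$. Then
$$\|y\|\le\|\min\{y,2g\}\|+2(\kappa^m+\e).$$
Along any sequence with $\|\varphi\|\to0$ we have $\ell(y)\to0$, so $y\to0$ almost everywhere along a subsequence. By dominated convergence, the first term on the right tends to zero.
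\end{proof}

\begin{Lemma}\label{lem:symmetric}
The operator $L$ is symmetric and nonnegative with respect to $\la\cdot,\cdot\ra$. If $\nu$ is not a point mass, then $\theta>0$.
\end{Lemma}

\begin{proof}
Let $\Phi:=\frac npE$. Proposition \ref{prop:T}(ii) and Young's inequality give
\begin{equation}\label{subgradient}
\Phi(f)-\Phi(g)\ge\int(f^n-g^n)\,Tg\quad\text{for }f,g\in X_+.
\end{equation}
For bounded measurable $\alpha,\beta$ and small $t\ge0$, put
$$g_t^\alpha:=w(1+nt\alpha)^{1/n},\qquad B(\alpha,\beta):=\la w\alpha,L(w\beta)\ra.$$
Since $T$ is Lipschitz, $Tg_t^\alpha=w+tL(w\alpha)+o(t)$ in $X$. Applying \eqref{subgradient} to $g_t^\alpha$ and $g_s^\alpha$ in both orders shows that $\frac d{dt}\Phi(g_t^\alpha)=n\int\alpha w^n\,Tg_t^\alpha$. Hence
\begin{equation}\label{expansion}
\Phi(g_t^\alpha)=\frac np+nt\,\ell(w\alpha)+\frac{nt^2}2B(\alpha,\alpha)+o(t^2).
\end{equation}
Now take $f=g_t^\alpha$ and $g=g_t^\beta$ in \eqref{subgradient}. The terms of order $t$ cancel, and those of order $t^2$ give
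$$2B(\alpha,\beta)\le B(\alpha,\alpha)+B(\beta,\beta).$$
The choice $\beta=0$ shows $B(\alpha,\alpha)\ge0$. The choice $\alpha=\beta+\e\zeta$, with $\e\to0^+$, shows $B(\zeta,\beta)\le B(\beta,\zeta)$, so $B$ is symmetric. The functions $w\alpha$ are dense in $X$, and the first assertion follows.

Suppose the support of $\nu$ contains two points. The cones with vertices at these points are not proportional on the support, so one of them, say $\psi$, is not a multiple of $w$ in $X$. Choose a bounded $\alpha$ with $\ell(w\alpha)=0$ and $a:=\ell(\psi\alpha)>0$. By \eqref{schwarz0} and Young's inequality,
$$\Phi(f)\ge\int|u|f^n-\frac{I(u)}{p\lambda}\quad\text{for }u\in\E,\ f\in X_+.$$
Take $f=g_t^\alpha$ and $u=-w-s\psi$ with $s>0$. By Theorem \ref{thm:mixed}(ii), $I(u)/(p\lambda)=\frac1p+s\,\ell(\psi)+O(s^2)$. Therefore
$$\Phi(g_t^\alpha)\ge\frac np+nast-Cs^2.$$
Taking $s$ to be a small fixed multiple of $t$ and comparing with \eqref{expansion}, we find $B(\alpha,\alpha)>0$. So there is $\varphi\in Y$ with $\la\varphi,\varphi\ra=1$ and $\la L\varphi,\varphi\ra>0$. By symmetry and the Cauchy--Schwarz inequality, $\la L^{m}\varphi,\varphi\ra\ge\la L\varphi,\varphi\ra^{m}$ whenever $m$ is a power of $2$. Hence $\theta\ge\la L\varphi,\varphi\ra>0$.
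\end{proof}

\begin{Lemma}\label{lem:spectrum}
We have $\theta\le1$, and $\theta<1$ if $\kappa<1$. If $\theta>\kappa$, then $V:=\ker(L-\theta)$ is nonzero and finite-dimensional, and
\begin{equation}\label{decomp}
L^m\varphi=\ell(\varphi)w+\theta^mP\varphi+Q^m\varphi\qquad(m\ge1).
\end{equation}
Here $P$ is the $\la\cdot,\cdot\ra$-orthogonal projection onto $V$, and $Q$ is a bounded operator with spectral radius less than $\theta$.
\end{Lemma}

\begin{proof}
Since $\|L\|\le1$, we have $\theta\le1$. Let $D$ be the unit ball of $X$. For $\varphi\in D$,
$$L^m\varphi=t^{-1}\big(T^m(w+t\varphi)-w\big)-t^{-1}r_m(t\varphi).$$
Letting $t\to0^+$ and using Lemma \ref{lem:chi} and \eqref{remainder}, we obtain $\chi(L^mD)\le3\kappa^m$. By Nussbaum's theorem \cite{Nussbaum}, the part of the spectrum of a bounded operator $L$ in $\{|z|>\lim_m\chi(L^mD)^{1/m}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. This applies here in $\{|z|>\kappa\}$. By Lemma \ref{lem:symmetric}, these eigenvalues are real, nonnegative and semisimple, and the corresponding spectral projections are orthogonal. Since $X=\R w\oplus Y$, this proves \eqref{decomp} when $\theta>\kappa$.

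If $\theta=1>\kappa$, there is a nonzero $\varphi\in Y$ with $L\varphi=\varphi$. Then $\varphi_\pm\le L\varphi_\pm\le T\varphi_\pm$. By Lemma \ref{lem:fixed}(ii), $\varphi$ is a multiple of $w$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The assertions about $\tau$ and part (iv) are contained in Lemmas \ref{lem:symmetric} and \ref{lem:spectrum}. In the constructions below we need not arrange $u_0\in\E$, since replacing $u_0$ by $u_1$ only shifts the index.

\smallskip
\emph{Step 1: reduction to $f_k$.} Let $f_k\to cw$ as in Section \ref{sec:main}, and put $e_k:=f_k/c-w$. Then $\|e_k\|$ decreases to zero, and $e_{k+m}=L^me_k+r_m(e_k)$. Since $\ell(f_k)$ increases to $c$ and $\|f_k\|$ decreases to $c$, we have $\ell(e_k)\le0$ and $\|w+e_k\|\ge1$. By \eqref{taylor},
\begin{equation}\label{quadratic}
|\ell(e_k)|\le C\|e_k\|^2,\qquad 1\le\|w+e_k\|\le1+C\|e_k\|^2.
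\end{equation}
Combining this with \eqref{gamma}, \eqref{chain} and \eqref{gammatail}, we get
\begin{equation}\label{reduction}
u_k-u_\infty=-\gamma_\infty c\,e_k+O(\|e_{k-1}\|^2),\qquad\rho_k-1=O(\|e_{k-1}\|^2),
\end{equation}
where the first estimate holds both in $X$ and uniformly. Also $\|e_k\|_\infty\le C\|e_{k-1}\|$, because $|e_k|\le T|e_{k-1}|$.

\smallskip
\emph{Step 2: the upper bounds in (i).} We may assume $\tau<1$. Fix $\sigma\in(\tau,1)$, and choose $m$ with $2\|L^m|_Y\|+2\kappa^m<\sigma^m$. The function $e_k-\ell(e_k)w$ lies in $Y$ and has norm at most $2\|e_k\|$. By \eqref{remainder} and \eqref{quadratic}, there is $\delta>0$, independent of $f_0$, such that $\|e_{k+m}\|\le\sigma^m\|e_k\|$ whenever $\|e_k\|\le\delta$. Since $\|e_k\|$ is nonincreasing,
\begin{equation}\label{local}
\|e_{k+j}\|\le\sigma^{j-m}\|e_k\|\quad\text{for all }j\ge0,\quad\text{provided }\|e_k\|\le\delta.
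\end{equation}
Thus $\limsup\|e_k\|^{1/k}\le\tau$, and Step 1 gives the three upper bounds.

\smallskip
\emph{Step 3: the asymptotics in (ii).} Let $\theta>\kappa$, and write $r:=r_1(e_k)$. If $n=1$, additivity gives $T(w+te_k)=(1-t)w+tT(w+e_k)$ for $0\le t\le1$, so $r=0$. If $n\ge2$, H\"older's inequality and \eqref{remainder} give
$$\la r,r\ra=\int(w^nr)^{\frac{n-1}n}r^{\frac pn}\le\ell(r)^{\frac{n-1}n}\|r\|^{\frac pn}\le C\|e_k\|^{3-\frac1n}.$$
As $V$ is finite-dimensional, in both cases $\|Pr_1(e_k)\|\le C\|e_k\|^{5/4}$ when $\|e_k\|\le1$. Choose $\sigma\in(\theta,\theta^{4/5})$ in Step 2, and put $x_k:=\theta^{-k}e_k$. Since $Pe_{k+1}=\theta Pe_k+Pr_1(e_k)$, we have
\begin{equation}\label{series}
Px_k\to\varphi:=Pe_0+\sum_{j\ge0}\theta^{-j-1}Pr_1(e_j)\in V,
\end{equation}
and the series converges absolutely by \eqref{local}.

Next, \eqref{decomp}, \eqref{remainder} and \eqref{quadratic} show that for each fixed $m$,
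$$\|x_{k+m}-Px_k\|\le(\e_m+o(1))\|x_k\|\quad\text{as }k\to\infty,\qquad\e_m:=\theta^{-m}(\|Q^m\|+2\kappa^m).$$
Here $\e_m\to0$ as $m\to\infty$. Using one $m$ with $\e_m<1$, we see that $\{x_k\}$ is bounded. Then $\limsup_k\|x_k-\varphi\|\le\e_m\sup_k\|x_k\|$ for every $m$, so $x_k\to\varphi$. Step 1 now gives $\theta^{-k}(u_k-u_\infty)\to-\gamma_\infty c\,\varphi$, together with the two $O$-estimates in (ii).

By \eqref{chain} and \eqref{young}, there is $c'>0$, independent of $k$, such that
$$\rho_k-1\ge\frac{\|f_k\|^p-E(f_k)}{\|f_k\|^p}\ge c'\int(w+e_k)^{n-1}(e_k-e_{k+1})^2.$$
The last integral, divided by $\theta^{2k}$, tends to $(1-\theta)^2\la\varphi,\varphi\ra$. This proves the lower bound for $R(u_k)-\lambda$ when $\varphi\ne0$.

To see that $\varphi\ne0$ occurs, choose a bounded $\alpha$ with $P(w\alpha)\ne0$, and let $f_0=w(1+t\alpha)$ with $t>0$ small. Since $T$ is $1$-Lipschitz, $c=1+O(t)$ and $\|e_0\|=O(t)$. As $Pw=0$, \eqref{local} and \eqref{series} give $\varphi=c^{-1}tP(w\alpha)+O(t^{5/4})$, which is nonzero for small $t$.

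\smallskip
\emph{Step 4: proof of (iii).} Choose $k_1<k_2<\cdots$ with $b_{k_j}\le4^{-j}$. Then choose complements $S_j$ of compact sets such that $\|\one_{S_j}w\|\le4^{-j}\kappa^{k_j}$. By \eqref{TS}, the norm of $T_{S_j}$ is at least $\kappa$, so there is $h_j\in X_+$ with $\|h_j\|=1$ and $\|T_{S_j}^{k_j}h_j\|\ge\frac12\kappa^{k_j}$. Let $f_0:=\sum_j2^{-j}h_j$. Since $T$ is order-preserving, $\one_{S_j}f_{k_j}\ge2^{-j}T_{S_j}^{k_j}h_j$. Therefore
$$\|u_{k_j}-u_\infty\|\ge\|\one_{S_j}u_{k_j}\|-\|\one_{S_j}u_\infty\|\ge\big(\gamma_12^{-j-1}-4^{-j}\|u_\infty\|\big)\kappa^{k_j}.$$
The right-hand side, divided by $b_{k_j}\kappa^{k_j}$, tends to infinity. This proves (iii).

Finally, equality in (i) follows from (ii) if $\theta>\kappa$, and from (iii) with $b_k=1/k$ if $\kappa\ge\theta$ and $\kappa>0$. It is trivial if $\tau=0$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\Om$ is the unit ball and $\xi:=(1,0,\dots,0)$.

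\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $n\ge2$. For $j\ge1$, put $z_j:=(-1)^j(\cos\frac1j,\sin\frac1j,0,\dots,0)$. These points are distinct and isolated from one another, so
$$d_j:=\min\Big\{1,\ \inf_{i\ne j}(1-z_i\cdot z_j)\Big\}>0.$$
Choose integers $N_j\ge\max\{4,1/d_j\}$ such that
$$N_j\ge4N_{j-1}^2\quad\text{and}\quad\exp\big(N_j/(2N_{j-1})\big)>8N_j^3\qquad(j\ge2).$$
Define
$$y_j:=(1-N_j^{-3})z_j,\qquad\nu:=\sum_{j\ge1}(1-N_j^{-1})^n\,m_{y_j}\delta_{y_j}.$$

Suppose $h\in C(\Omb)$ is concave, vanishes on $\partial\Om$, and satisfies $M(-h)=g^n\nu$ with $g\ge0$. By the comparison principle, an affine function that dominates $h$ on $\partial\Om$ and at all the atoms $y_i$ dominates $h$ in $\Om$. In particular, $h$ attains its maximum at an atom. Moreover,
$$(1-N_j^{-1})g(y_j)\psi_{y_j}\le h\le(1-N_j^{-1})g(y_j)\psi_{y_j}+\|h\|_\infty\frac{1-x\cdot z_j}{d_j}.$$
The lower bound is the comparison principle in $\Om$. The upper bound is the comparison principle in $\Om\setminus\{y_i:i\ne j\}$, since $1-y_i\cdot z_j\ge d_j$ for $i\ne j$. Evaluating at $y_j$, we get
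\begin{equation}\label{atoms}
(1-N_j^{-1})g(y_j)\le h(y_j)\le(1-N_j^{-1})g(y_j)+N_j^{-2}\|h\|_\infty.
\end{equation}

We claim that $\lambda=1$ and that it is not attained. Let $\nu'$ be the restriction of $\nu$ to a set of atoms. Suppose $-h\in\E$ solves \eqref{evp} for $\nu'$ with eigenvalue $\Lambda$. Applying \eqref{atoms} at an atom where $h$ is maximal gives $\Lambda^{1/n}\ge1+N_j^{-1}>1$. By Theorem \ref{thm:main}(i), it follows that $\lambda(\nu')>1$ whenever $\nu'$ has finitely many atoms. Hence $\lambda\ge1$ by monotone convergence. On the other hand, $R(-\psi_{y_j})\le(1-N_j^{-1})^{-n}\to1$. So $\lambda=1$, and taking $\nu'=\nu$ shows that the infimum is not attained.

Now let $u_0:=|x|-1\in\E$, so that $f_0(y_j)=N_j^{-3}$. Put $A_k:=\|f_k\|_\infty$. We apply \eqref{atoms} with $h=f_k$ and $g=f_{k-1}$. At a maximal atom it gives $A_k\le A_{k-1}$, so $A_k\le1$. Fix $j\ge2$. For $k\le N_j$ and $i>j$, it gives
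$$A_k\ge f_k(y_j)\ge(1-N_j^{-1})^{N_j}N_j^{-3}\ge\tfrac14N_j^{-3},$$
$$f_k(y_i)\le N_i^{-3}+N_jN_i^{-2}\le\tfrac18N_j^{-3}\le\tfrac12A_k.$$
Let $B_k:=\max_{i<j}f_k(y_i)$. If $B_k\ge A_k/2$ and $i$ realizes this maximum, then \eqref{atoms} yields
$$B_k\le\frac{1-N_i^{-1}}{1-2N_i^{-2}}B_{k-1}\le\Big(1-\frac1{2N_{j-1}}\Big)B_{k-1}.$$
If $B_k\ge A_k/2$ held for all $1\le k\le N_j$, we would obtain $A_{N_j}\le2\exp(-N_j/(2N_{j-1}))<\frac14N_j^{-3}$, which is false.

Hence there is $k_j\ge1$ such that $f_{k_j}(y_i)\le\frac12A_{k_j}$ for all $i\ne j$. The maximum of $f_{k_j}$ is then attained at $y_j$ and at no other atom. In particular, the $k_j$ are distinct and tend to infinity. By concavity and comparison with an affine function,
$$\psi_{y_j}\le-\hat u_{k_j}\le\frac12+\frac{1+x\cdot z_j}{2(2-N_j^{-3})}.$$
Recall that $\psi_y(x)=\sup\{s\in[0,1]:|x-sy|\le1-s\}$. Let $u^+$ and $u^-$ be cluster points of $\hat u_{k_j}$ along even and odd $j$, respectively. Since $y_j\to\pm\xi$ along these indices,
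$$\frac{1\pm t}2\le-u^\pm(t\xi)\le\frac12+\frac{1\pm t}4\quad\text{for }-1<t<1.$$
Thus $u^+\ne u^-$, and $u^\pm(t\xi)\to-1$ as $t\to\pm1$.
\end{proof}

The measure just constructed has $\lambda_\infty=1$, by Lemma \ref{lem:fixed}(i). Adding a large point mass at the origin leaves $\lambda_\infty$ unchanged and makes $0<\lambda<1$; positivity follows from \eqref{holder}. This produces measures with $0<\kappa<1$, to which Theorem \ref{thm:rate} applies and Theorem \ref{thm:LZ} does not. The borderline case also occurs.

\begin{Proposition}
For every $n\ge1$ there is a measure on the unit ball with $\kappa=1$ for which the infimum in \eqref{rayleigh} is attained.
\end{Proposition}

\begin{proof}
Let $\e_j:=2^{-2^j}$, $y_j:=(1-\e_j)\xi$ and $h:=\sum_{j\ge1}\e_j^{3/4}\psi_{y_j}$. The number $m_y$ is the volume of the polar body of $\Om-y$, which is $|\Om|(1-|y|^2)^{-p/2}$. Hence $I(-\psi_{y_j})^{1/p}\le C\e_j^{-1/2}$. Since $I^{1/p}$ is subadditive, and is lower semicontinuous under uniform convergence, $-h\in\E$.

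Put $\nu:=h^{-n}M(-h)$. Then $-h$ solves \eqref{evp} with $\Lambda=1$. By Theorem \ref{thm:Le}, $\lambda=1$ and $-h$ is a minimizer. The bound $\psi_{y_i}\le\min\{1,(1-x\cdot\xi)/\e_i\}$ gives
$$h(y_j)\le\e_j^{3/4}+\e_j\sum_{i<j}\e_i^{-1/4}+\sum_{i>j}\e_i^{3/4}=(1+o(1))\e_j^{3/4}.$$
Since $M(-h)\ge\e_j^{3n/4}m_{y_j}\delta_{y_j}$, we get $\nu(\{y_j\})\ge(1-o(1))m_{y_j}$. Testing with $-\psi_{y_j}$ shows that $\lambda(\nu|_{\Om\setminus K})\le1$ for every compact set $K$. Hence $\lambda_\infty=\lambda$.
\end{proof}

\end{document}
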